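\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\on}{\{\pm1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\algval}{\textup{alg-val}}
\newcommand{\viol}{\mathrm{viol}}
\newcommand{\hd}{\mathrm{hd}}
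\newcommand{\tl}{\mathrm{tl}}
\newcommand{\parhead}[1]{\medskip\noindent\textbf{#1}}

\title{Refuting Smoothed Boolean CSPs with Vanishing Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A smoothed CSP is obtained from a worst-case instance by negating each literal independently with probability $p$. Guruswami, Kothari and Manohar strongly refute smoothed $k$-ary instances in time $n^{O(\ell)}$ from $\tilde O(M_k/p^k)$ constraints, where $M_k=n(n/\ell)^{k/2-1}$ is the threshold for random instances. We show that the factor $p^{-k}$ can be removed altogether, even when $p$ is a small power of $\ell/n$.

For $3$-SAT we obtain the whole trade-off: for every $\ell$ and every $p\ge1/n$, sum-of-squares certifies value $1-\Omega(p^3)$ from $\tilde O(n^{3/2}/\sqrt\ell+n/p^2)$ clauses. The first term is necessary for sum-of-squares, and below the second the formula may be satisfiable. For $k$-SAT with $k\ge4$ our bounds are optimal in the same sense when $p\ge(\ell/n)^{1/2k}$ and when $p\le(\ell/n)^{1/2}$, and they are within a factor $\tilde O(1/p)$ in between.

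The main tool is a local counterpart of the hypergraph Moore bound: in every hypergraph with $\tilde O(M_k)$ hyperedges, many hyperedges can be decoded from $O(\log n)$ others and two smooth queries of degree at most $\ell$.
\end{abstract}

\section{Introduction}

Certifying that a worst-case constraint satisfaction problem (CSP) is unsatisfiable is intractable in general. Random instances behave differently. A random $k$-ary CSP on $n$ variables can be strongly refuted in time $n^{O(\ell)}$ once it has $\tilde O(M_k)$ constraints \cite{AOW15,RRS17}, where we write
\[
M_s=n\,(n/\ell)^{s/2-1}.
\]
For $k$-SAT this trade-off is tight for the sum-of-squares (SoS) hierarchy \cite{KMOW17}. How much randomness does an instance need in order to become this easy?

\parhead{The price of small noise.}
Feige's smoothed model \cite{Fei07} makes the question quantitative. An adversary chooses the instance, and then each literal is negated with probability $p$. Guruswami, Kothari and Manohar \cite{GKM22} proved that $\tilde O(M_k/p^k)$ constraints suffice, which matches the random case when $p$ is constant. Their analysis uses only the constraints in which all $k$ literals were re-randomized, and so it loses a polynomial factor as soon as $p$ is polynomially small.

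In this work we use all of the constraints, including those that the noise never touched. It turns out that the untouched constraints can supply the density, and a much smaller number of perturbed ones can supply the randomness.

\subsection{Our results}

\begin{definition}[Smoothed instances]
An instance $\psi$ with predicate $P:\on^k\to\{0,1\}$ is a list of $m$ constraints, each applying $P$ to literals on $k$ distinct variables among $x_1,\dots,x_n$. Its value $\val(\psi)$ is the largest fraction of constraints that one assignment satisfies. The \emph{$p$-smoothing} $\psi_p$ negates each literal occurrence independently with probability $p$.
\end{definition}

Our algorithm is the SoS relaxation of degree $20k\ell$. It runs in time $n^{O(\ell)}$ after reading the input, and its output $\algval$ is at least $\val$ on every instance. Throughout, $k\ge3$ is fixed, $1\le\ell\le n$, and $1/n\le p\le1/2$. The notation $\tilde O$ hides a power of $\log n$ depending only on $k$, and ``with high probability'' means $1-O(1/n)$.

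\begin{mtheorem}[Smoothed refutation]\label{thm:main}
Let $P\not\equiv1$ be a $k$-ary predicate and let $\kappa=2\lfloor k/2\rfloor$. Let $\psi$ be any instance with
\[
\textup{(a)}\ \ m\ge\tilde O\Big(M_k+\frac{M_{k-1}}{p^{\kappa}}\Big)
\qquad\text{or}\qquad
\textup{(b)}\ \ m\ge\tilde O\Big(\frac{M_k}{p}+\frac{n}{p^{k-1}}\Big).
\]
Then with high probability $\algval(\psi_p)\le1-\Omega(p^k)$, except that in case \textup{(a)} with $k$ even the bound is $1-\Omega(p^k/\log^2n)$.
\end{mtheorem}

For $k$-SAT there are three obstructions, described in Appendix~\ref{app:lower}. The value can be $1-O(p^k)$. SoS needs $\tilde\Omega(M_k)$ clauses. A smoothed formula with $\Omega(n/p^{k-1})$ clauses can be satisfiable. So the best possible threshold is
\begin{equation}\label{eq:ideal}
\tilde\Theta\big(M_k+n/p^{k-1}\big).
\end{equation}
Since $M_2=n$, part (a) attains it for $k=3$.

\begin{corollary}[The threshold for smoothed $3$-SAT]
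For all $\ell$ and $p$, the number of clauses from which degree-$O(\ell)$ SoS refutes the $p$-smoothing of every $3$-CNF formula is $\tilde\Theta(n^{3/2}/\sqrt\ell+n/p^2)$. Above this threshold it certifies value $1-\Omega(p^3)$.
\end{corollary}

\begin{example}
Take $3$-SAT, polynomial time and $p=n^{-1/4}$. Then $\tilde O(n^{3/2})$ clauses suffice, as for a random formula. The bound of \cite{GKM22} is $\tilde O(n^{9/4})$.
\end{example}

\begin{example}
For $k$-SAT, part (a) gives the random-instance bound $\tilde O(M_k)$ whenever $p\ge(\ell/n)^{1/2\kappa}$, and part (b) attains \eqref{eq:ideal} whenever $p\le(\ell/n)^{1/2}$. In polynomial time with $p=n^{-1/2}$, the threshold is $\tilde\Theta(n^{(k+1)/2})$. The bound of \cite{GKM22} is $\tilde O(n^k)$.
\end{example}

The restriction $p\ge1/n$ loses nothing. For smaller $p$, add unused variables until $n=\lceil1/p\rceil$. Part (b) then asks for $p^{-k}\,\polylog(1/p)$ constraints, and $\Omega(p^{-k})$ are necessary for $k$-SAT.

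The theorem of \cite{GKM22} also has a predicate-specific form: $\tilde O(M_t/p^k)$ constraints suffice if $P^{-1}(1)$ supports no $t$-wise uniform distribution. We improve this as well. Let $\rho(k,t)$ be the least $\rho$ such that some $t$-wise uniform distribution on $\on^k$ is supported on vectors with at most $\rho$ negative entries. For $t<k$, a parity class shows that $\rho(k,t)\le k-1$. Also $\rho(k,t)\le k/2+O(\sqrt{kt})$ by \cite{BHLV19}.

\begin{mtheorem}[Special predicates]\label{thm:special}
With high probability, the following bounds hold.
\begin{enumerate}
\item[(i)] If $P$ is $k$-XOR and $m\ge\tilde O(M_k)$, then $\algval(\psi_p)\le1-\Omega(p)$.
\item[(ii)] Let $2\le t\le k$ and $\rho=\rho(k,t)$. If $P^{-1}(1)$ supports no $t$-wise uniform distribution and $m\ge\tilde O(M_t/p^\rho)$, then $\algval(\psi_p)\le1-\Omega(p^\rho)$.
\end{enumerate}
\end{mtheorem}

\parhead{Comparison with prior results.}
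Feige \cite{Fei07} certifies unsatisfiability of smoothed $3$-SAT in polynomial time from roughly $n^{3/2}/p^2$ clauses. Abascal, Guruswami and Kothari \cite{AGK21} gave strong refutation for $p=1/2$ and $\ell=O(1)$, and \cite{GKM22} treated all $p$ and $\ell$. Subsequent work has sharpened the logarithms. Hsieh, Kothari and Mohanty \cite{HKM23} need a single logarithm for semirandom XOR, and they pass to smoothed CSPs by the same reduction. Schmidhuber and Hastings \cite{SH26a} need none for random instances. Anderson, Manohar and Xu \cite{AMX26} allow worst-case signs, but on a random or certifiably expanding hypergraph. Our gain is polynomial in $1/p$ and holds for every hypergraph. We do not optimize logarithms, and for constant $p$ we claim nothing new.

The hypergraph Moore bound \cite{GKM22,HKM23,BKNPW26,SH26b} gives even covers of length $O(\ell\log n)$ at density $M_k$. For large $\ell$ these are too long for our purpose. Lemma~\ref{lem:decode} replaces them with identities of length $O(\log n)$.

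\parhead{What remains open.}
We conjecture that \eqref{eq:ideal} is the threshold for $k$-SAT in all cases. We do not prove this for $k\ge4$ in the range $(\ell/n)^{1/2}<p<(\ell/n)^{1/2\kappa}$, where our bounds leave a gap of at most $\tilde O(1/p)$.

\section{Overview of our Techniques}\label{sec:overview}

\subsection{Smoothed XOR via products of pseudo-expectations}

We begin with the proof of Theorem~\ref{thm:special}(i), using the facts recalled in Section~\ref{sec:prelims}. The idea is that multiplying solutions adds up their noise.

\begin{proof}[Proof of Theorem~\ref{thm:special}(i)]
The smoothed equations are $x_C=b_C\xi_C$, where the $\xi_C$ are independent and equal $-1$ with a probability $\pi\in[p,1/2]$. Suppose first that $m=\tilde\Theta(M_k)$. Let $\pE_\xi$ maximize $Y=\frac1m\sum_Cb_C\xi_C\pE_\xi x_C$, and put $y_C=\E_\xi[b_C\xi_C\pE_\xi x_C]$. Take an even $T\in[2/\pi,4/\pi]$ and $T$ independent copies of $\xi$. Let $\xi^*$ be their product, and let $\pE^*$ be the product of the $T$ maximizers. By independence and convexity,
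\[
\E\Big[\frac1m\sum_C\xi^*_C\,\pE^*x_C\Big]=\frac1m\sum_Cy_C^T\ge(\E Y)^T.
\]
The $\xi_C^*$ are independent with mean $(1-2\pi)^T\le e^{-4}$. Applying Fact~\ref{fact:gkm} to $(\xi_C^*-\E\xi_C^*)/2$ bounds the left side by $1/2$. Thus $\E Y\le2^{-1/T}=1-\Omega(\pi)$.

To obtain high probability, assume that all $b_C=1$, which is allowed by the normalization in Section~\ref{sec:normal}. The certified number of violations $Z=m(1-Y)/2$ then lies between $0$ and $|\{C:\xi_C=-1\}|$. As $\E Z=\Omega(\pi m)$ and $\pi m\ge1$, the Paley--Zygmund inequality gives $Z=\Omega(\pi m)$ with constant probability. Finally, split a larger instance into at least $\log^2n$ pieces of this size and apply a Chernoff bound.
\end{proof}

\subsection{Smoothed $3$-SAT via decoders}

Sort the clauses by the set of flipped positions. Each class is a random sample of the original formula. If $m\gg n/p^2$, then the classes with one or two flips have $\gg n$ clauses. This is too few for SoS to control cubic statistics on them, but it is enough for quadratic ones. Quadratic statistics yield a form of Feige's XOR principle \cite{Fei02}: in a satisfying pseudo-expectation, all but a $1/\polylog$ fraction of the unflipped and once-flipped clauses have an odd number of true literals. Hence the original parity $x_C$ has one sign on the unflipped clauses, and often has the other sign on the once-flipped ones.

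The error $1/\polylog$ is much larger than $p$, so the product argument no longer applies. Feige, Kim and Ofek \cite{FKO06} and Feige \cite{Fei07} combine the XOR principle with even covers, but the error also swamps a cover of length $\ell$. We use instead identities
\[
x_C\,x_{C_1}\cdots x_{C_j}=x_Vx_{V'},\qquad j=O(\log n),
\]
in which $V$ and $V'$ are random tuples of length at most $\ell$, each of which reveals little about $C$. Most of the $C_i$ are unflipped, so $x_Vx_{V'}$ detects whether $C$ was flipped. This is a two-query local decoding of the noise, and it contradicts the matrix Khintchine inequality.

There is one more case. A pseudo-expectation may make almost all original literals true, and then only the $p^3m$ fully flipped clauses stand in its way. They may be far fewer than $n$. To handle this we prove all estimates with error proportional to the density $\theta$ of false literals, and we apply them to the subformula where the false literals are concentrated.

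\subsection{Organization}
Section~\ref{sec:prelims} collects preliminaries. Sections~\ref{sec:sampling} and~\ref{sec:decoding} prove the sampling and decoding lemmas. Section~\ref{sec:scale} treats a single density $\theta$, and Section~\ref{sec:final} completes the proofs. Appendix~\ref{app:lower} gives the lower bounds.

\section{Preliminaries}\label{sec:prelims}

\subsection{Basic notation}
We assume that $n$ is large, and implicit constants depend only on $k$. We write $\polylog$ for a power of $\log n$; in a hypothesis on the number of constraints, it is a sufficiently large power. Fix
\[
\lambda=\sqrt{n/\ell},\qquad D=20k\ell,\qquad J=\lceil k\log_2(3kn)\rceil+1,
\]
so that $M_s=n\lambda^{s-2}$. A \emph{hypergraph} is a multiset of $k$-tuples of distinct vertices of $[w]$, where always $w\le3kn$. Copies of the same tuple count as different hyperedges. For a set, tuple or array $A$ of vertices, $x_A$ is the product of the corresponding variables, reduced by $x_a^2=1$, and $u_A=(1-x_A)/2$. We write $y_+=\max(y,0)$, and $\sigma_i$ denotes independent uniform signs.

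\subsection{Concentration inequalities}
Besides the inequalities of Chernoff and McDiarmid, we use the following two.

\begin{fact}[Talagrand's inequality, \cite{KR05}]\label{fact:tal}
Let $X_1,\dots,X_N$ be independent Bernoulli$(q)$ variables, let $F\subseteq[-1,1]^N$, and let $Z=\sup_{a\in F}|\sum_i(X_i-q)a_i|$. Then $\Pr[Z\ge\E Z+y]\le\exp(-y^2/(2qN+4\E Z+3y))$.
\end{fact}

\begin{fact}[Matrix Khintchine, \cite{Tro15}]\label{fact:khin}
If $A_i$ are $d\times d$ matrices with $\|\sum A_iA_i^\top\|,\|\sum A_i^\top A_i\|\le v$, then $\E\|\sum\sigma_iA_i\|\le\sqrt{2v\ln(2d)}$.
\end{fact}

\subsection{The sum-of-squares algorithm}
A \emph{pseudo-expectation} is a linear functional $\pE$ on polynomials of degree at most $D$ over the hypercube, with $\pE1=1$ and $\pE g^2\ge0$ whenever $\deg g\le D/2$. The algorithm maximizes the pseudo-expected fraction of satisfied constraints, to within $2^{-n}$. We use three standard properties.
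\begin{itemize}
\item On any $D/2$ variables, $\pE$ agrees with a probability distribution.
\item Substituting literals or constants for variables gives a pseudo-expectation.
\item If $\pE_1,\dots,\pE_T$ are pseudo-expectations, then so is their \emph{product} $x_A\mapsto\prod_i\pE_ix_A$. This is the Schur product theorem.
\end{itemize}

\begin{fact}[{\cite[Theorem 5.1]{GKM22}}]\label{fact:gkm}
There is a constant $\Gamma$ with the following property. Let $s\ge2$ and $2(s-1)\le\ell'\le w$. Let $A_1,\dots,A_N$ be $s$-subsets of $[w]$, not necessarily distinct, and let $b_i\in[-1,1]$ be independent with mean zero. Suppose that
\[
\Gamma^sw(w/\ell')^{s/2-1}(\log_2w)^{4s+1}\delta^{-5}\le N\le w^{\log_2w}.
\]
Then with probability $1-1/\mathrm{poly}(w)$, every pseudo-expectation of degree at least $2\ell'$ has $\pE\sum_ib_ix_{A_i}\le\delta N$.
\end{fact}

\begin{fact}[\cite{AOW15}]\label{fact:aow}
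If $P^{-1}(1)$ supports no $t$-wise uniform distribution, then $P\le1-\delta+Q$ on $\on^k$ for some $\delta>0$ and some multilinear $Q$ of degree at most $t$ with no constant term.
\end{fact}

\subsection{Normalizing the instance}\label{sec:normal}
Introduce a new variable for each pair of a position $i\in[k]$ and a literal. Every pseudo-expectation on the old variables induces one on the new variables with the same objective value. So it suffices to prove our upper bounds when $\psi$ has no negations and its hypergraph $\cH$ is $k$-partite on $2kn$ vertices. By negating whole parts we may also move any given point of $\on^k$ to any other. For XOR this makes all right-hand sides $1$. For Theorem~\ref{thm:main} we arrange that $P(-1,\dots,-1)=0$.

\section{A Sampling Lemma for Sparse Pseudo-expectations}\label{sec:sampling}

\begin{definition}[Tests and complexity]
A \emph{test of degree $s$} is a polynomial $g=\sum_{|A|\le s}c_Au_A$ with $\sum|c_A|\le1$. A family of tests $(g_i)$ has \emph{complexity $M$ at accuracy $\delta$} if every subfamily $I$ satisfies
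\[
\E_\sigma\sup_{\pE}\Big|\sum_{i\in I}\sigma_i\pE g_i\Big|\le\delta(|I|+M).
\]
A pseudo-expectation is \emph{$\theta$-sparse} if $\pE u_a\le\theta$ for every vertex $a$.
\end{definition}

Every pseudo-expectation is $1$-sparse. A bounded polynomial of degree $s$ in $k$ variables that vanishes at $(1,\dots,1)$ is $O(1)$ times a test of degree $s$.

\begin{lemma}[Sampling]\label{lem:sample}
Let $0<\eps<1$, $s\le D/2$ and $\delta=\eps^2/60s^2$. Let $g_1,\dots,g_N$ be tests of degree $s$ with complexity $M$ at accuracy $\delta$. Let $R$ contain each index independently with probability $q$, where $qN\ge M$. With probability $1-3e^{-\Omega(\delta^2qN)}$ we have $\big||R|-qN\big|\le\eps qN$, and for every $\theta\in(0,1]$ and every $\theta$-sparse $\pE$,
\[
\Big|\frac1{qN}\sum_{i\in R}\pE g_i-\frac1N\sum_{i=1}^N\pE g_i\Big|\le\eps\theta.
\]
\end{lemma}

\begin{proof}
The bound on $|R|$ is a Chernoff bound. Let $Z=\sup_{\pE}|\sum_i(\mathbf 1_{i\in R}-q)\pE g_i|$. Symmetrization gives $\E Z\le2\delta(qN+M)\le4\delta qN$. By Fact~\ref{fact:tal} we may assume that $Z\le5\delta qN$.

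Let $\pE$ be $\theta$-sparse, let $T=\lceil\eps/(6s^2\theta)\rceil$, and let $\pE^T$ be the product of $T$ copies of $\pE$. For $|A|\le s$, the number $y=\pE u_A$ lies in $[0,\min(1,s\theta)]$, and $\pE^Tu_A=(1-(1-2y)^T)/2$. Taylor's theorem gives $|\pE^Tu_A-Ty|\le T(T-1)y^2$. Hence
\[
|\pE^Tg_i/T-\pE g_i|\le(T-1)s^2\theta^2\le\eps\theta/6.
\]
Apply the bound on $Z$ to $\pE^T$ and use $|R|\le2qN$. The error for $\pE$ is at most $5\delta/T+3\eps\theta/6\le\eps\theta$.
\end{proof}

When $\theta=1$, the bound on $|R|$ lets us add a common constant to the tests, at the cost of an error $O(\eps)$. We will apply the lemma to two kinds of families.

\begin{lemma}[Low degree]\label{lem:lowdeg}
Let $2\le s\le k$ and $\delta\ge1/\polylog$. Every family of tests of degree $s$ in $w$ variables has complexity $w\lambda^{s-2}\polylog$ at accuracy $\delta$.
\end{lemma}

\begin{proof}
By convexity we may assume that each test is $\pm u_A$. The monomials of degree $0$ and $1$ contribute $O(\sqrt{w|I|})=O(\delta|I|+w/\delta)$. For each higher degree, add unused variables so that $w\ge\log n$, and put $\ell'=\min(w,2k\ell)$. The least $N$ allowed by Fact~\ref{fact:gkm} is then at most $w^{O(1)}$ and at most $w\lambda^{s-2}\polylog$. Cut the monomials into blocks of $N$, filling the last block with zero coefficients. On each block the supremum has median at most $\delta N$, and so it has mean $O(\delta N)$ by McDiarmid's inequality. Sum over the blocks and rescale $\delta$.
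\end{proof}

The next lemma is the bound for two-query locally decodable codes \cite{KdW04}, with its well-known proof by matrix concentration. The reweighting by degree plus average degree comes from \cite{HKM23}.

\begin{lemma}[Two smooth queries]\label{lem:twoquery}
Let $h\le D/2$, and let $(V_i,V_i')$ be random pairs in $[w]^h\times[w]^h$. Suppose that each $V_i$ and each $V_i'$ takes every value with probability at most $\beta w^{-h}$. Then the tests $g_i=\E(1-x_{V_i}x_{V_i'})/2$ have complexity $O(\beta(h+1)\delta^{-2}\log n)$ at accuracy $\delta$.
\end{lemma}

\begin{proof}
Fix a subfamily $I$. Let $\pi_i$ be the law of $(V_i,V_i')$, with marginals $a_i$ and $b_i$. Define a probability vector and matrices by
\[
\gamma=\frac13\Big(w^{-h}+\frac1{|I|}\sum_{i\in I}(a_i+b_i)\Big),\qquad
A_i(\omega,\omega')=\frac{\pi_i(\omega,\omega')}{\sqrt{\gamma(\omega)\gamma(\omega')}}.
\]
With $v_\omega=\sqrt{\gamma(\omega)}\,x_\omega$ we have $g_i=(1-v^\top A_iv)/2$, and $\pE vv^\top$ is positive semidefinite with trace $1$. So $|\sum\sigma_i\pE g_i|\le|\sum\sigma_i|+\|\sum\sigma_iA_i\|$. By Cauchy--Schwarz,
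\[
\|A_i^\top y\|^2\le\sum_{\omega'}\frac{b_i(\omega')}{\gamma(\omega')}\sum_\omega\frac{\pi_i(\omega,\omega')y_\omega^2}{\gamma(\omega)}\le3\beta\sum_\omega\frac{a_i(\omega)}{\gamma(\omega)}y_\omega^2 .
\]
Thus $\|\sum A_iA_i^\top\|\le9\beta|I|$, and likewise for $\sum A_i^\top A_i$. Fact~\ref{fact:khin} bounds the expected supremum by $O(\sqrt{\beta|I|(h+1)\log n})$, which proves the lemma.
\end{proof}

\section{A Hypergraph Decoding Lemma}\label{sec:decoding}

\begin{definition}[Decoders]
An \emph{$(h,\beta)$-decoder} for $C\in\cH$ is a random triple $(E,V,V')$. Here $V,V'\in[w]^h$, and $E=(C_1,\dots,C_j)$ is a list of at most $4J$ hyperedges other than $C$, none occurring more than twice. We require that:
\begin{enumerate}
\item $x_Cx_{C_1}\cdots x_{C_j}=x_Vx_{V'}$;
\item every partial product $x_Cx_{C_1}\cdots x_{C_i}$ has degree at most $D/4$;
\item each of $V$ and $V'$ takes every value with probability at most $\beta w^{-h}$.
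\end{enumerate}
We write $K(C,C')$ for the expected number of occurrences of $C'$ in $E$.
\end{definition}

\begin{lemma}[Decoding lemma]\label{lem:decode}
For each $w$ there are $h\le\ell$ and $\beta$ with $\beta(h+1)\le w\lambda^{k-3}\polylog$ such that the following holds. Every hypergraph $\cH$ on $[w]$ with $m\ge w\lambda^{k-2}\polylog$ hyperedges has a subset $\cH^*$ of size at least $m/80J$ whose members have $(h,\beta)$-decoders. The lists of these decoders avoid $\cH^*$, and $\sum_{C\in\cH^*}K(C,C')\le5$ for every $C'$.
\end{lemma}

We use the parameters
\[
\eta=\lceil J^3\lambda\rceil,\quad d=J^{k+6},\quad\Delta=J^2d\,\eta^{k-2},\quad
r=\begin{cases}\lceil J^4w/\eta^2\rceil&\text{if }\eta^2\le w,\\0&\text{otherwise,}\end{cases}\quad h=krJ.
\]
If $r>0$, then
\begin{equation}\label{eq:params}
r\le w,\qquad w/r\le\eta^2/J^4,\qquad h\le2kJ^5w/\eta^2\le\ell,\qquad\ell\ge J^6/3k.
\end{equation}
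Put $\beta=2$ if $r=0$, and $\beta=800J^4d\,\eta^{k-1}$ otherwise. These choices satisfy the bounds in the lemma. The main task is to find a single decoder.

\begin{lemma}\label{lem:one}
In every hypergraph on $[w]$ with $w\Delta$ hyperedges, some hyperedge has an $(h,\beta/2)$-decoder.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:decode} from Lemma~\ref{lem:one}]
We choose targets one at a time. The \emph{load} of $C'$ is the sum of $K(C,C')$ over the targets $C$ chosen so far. Each new target comes from applying Lemma~\ref{lem:one} inside the set of non-targets with load at most $1/4$. After $j<m/40J$ targets, this set misses at most $j+16Jj\le m/2$ hyperedges. So we obtain at least $m/40J$ targets, and no load exceeds $9/4$.

Every target ends with load at most $1/4$. By Markov's inequality, at least half of the targets have a list that avoids all targets with probability at least $1/2$. Keep these targets, and condition their decoders on that event. This at most doubles all probabilities.
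\end{proof}

The rest of this section proves Lemma~\ref{lem:one}. We construct a random chain of hyperedges, hide it in random arrays, and sample a second chain that is consistent with the same arrays. The arrays play the role of the vertices of a Kikuchi graph \cite{WAM19}. Chains of constraints were combined with Kikuchi matrices in \cite{KM24}, for locally correctable codes.

\subsection{Stars, arcs and groups}

We use the greedy decomposition of \cite[Section 4]{GKM22} in the following form.

\begin{lemma}[Grouping]\label{lem:group}
Let $N_1,\dots,N_s$ be positive integers. Suppose that each item of a collection has a word in $[w]^s$ and one of $w_0$ tags, and that the tag determines the first letter. Then all but $w_0N_1$ items can be partitioned into groups as follows. Each group has a \emph{core} $Q$ with $1\in Q\subseteq[s]$, and consists of $N_{|Q|}$ items that share their tag and their letters on $Q$. For nonempty $O\subseteq[s]\setminus Q$, fewer than $N_{|Q|+|O|}$ items of the group have any given letters on $O$.
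\end{lemma}

\begin{proof}
Choose a maximal $Q\ni1$ for which some $N_{|Q|}$ remaining items share their tag and their letters on $Q$. Remove these items as a group, and repeat. When this is no longer possible, each tag has fewer than $N_1$ items left.
\end{proof}

\parhead{Stars.} Group the hyperedges, tagged by their first vertex, with $N_i=2\eta^{(k-2i)_+}$. At most half of them are left over. So for some $Z\subseteq[k]$, the groups with core $Z$ contain at least $2^{-k}w\Delta$ hyperedges. Call these groups \emph{stars}. If $Z=[k]$, then two hyperedges are copies of the same tuple. One of them decodes the other, with $V=V'$ uniform, and we are done. Otherwise put $z=|Z|\ge1$ and $s=k-z\ge1$. Split $[k]\setminus Z$ into $I$ and $I'$ with $|I|=\lceil s/2\rceil$.

\parhead{Arcs.} An \emph{arc} is an ordered pair $\alpha=(C,C')$ of different hyperedges in one star. Its reversal is $\bar\alpha=(C',C)$. Its \emph{head} is the word $\hd(\alpha)=(C_I,C'_{I'})\in[w]^s$, and its \emph{tail} is $\tl(\alpha)=\hd(\bar\alpha)$. Then
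\begin{equation}\label{eq:arc}
x_Cx_{C'}=x_{\hd(\alpha)}x_{\tl(\alpha)}.
\end{equation}
The number of arcs is at least $2^{-k}w\Delta\,\eta^{k-2z}=2^{-k}J^2wd\,\eta^{2s-2}$. Partition the hyperedges into at most $2w$ \emph{bundles}, each consisting of at most $\Delta$ hyperedges with the same vertex in the first position of $I$. Tag the arc $(C,C')$ by the bundle of $C$.

\parhead{Rounds.} Let $\cA_J$ be the set of all arcs. For $j=J,\dots,1$, apply Lemma~\ref{lem:group} to $\cA_j$, with heads as words and with thresholds $N'_q=d\,\eta^{2(s-q)}$. Call the resulting groups the groups of \emph{round $j$}. Let $\cA_{j-1}$ consist of the reversals of the grouped arcs. Each round loses at most $2wd\,\eta^{2s-2}$ arcs, so round $1$ has at least one group.

If $r=0$, then every core is $[s]$. Indeed, a coordinate outside the core takes more than $\eta^2$ values on the group, which is impossible when $\eta^2>w$.

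Consider a group whose core has size $q$. We claim that each hyperedge occurs in at most $4N'_q/d$ of its arcs. Once one member of the arc is fixed, the other lies in the same star and is prescribed on $q'\ge q-\lceil s/2\rceil$ positions outside $Z$. This leaves at most $2\eta^{(k-2z-2q')_+}$ choices. Since $k-2z-2q'\le2(s-q)+1-z\le2(s-q)$, the claim follows.

Now color the hyperedges independently and uniformly with $2J$ colors. In each group of round $j$, call the arc $(C,C')$ \emph{usable} if $C$ has color $2j-1$ and $C'$ has color $2j$. By the claim and McDiarmid's inequality, the fraction of usable arcs in a group is at least $1/8J^2$, except with probability $e^{-\Omega(d/J^4)}$. There are $n^{O(1)}$ groups, so we can fix a coloring for which this holds in all of them.

\subsection{A random chain}

Fix a group $G_1$ of round $1$. For $j=1,\dots,J$, let $\alpha_j$ be a uniformly random usable arc of $G_j$. For $j<J$, let $G_{j+1}$ be the group of round $j+1$ that contains $\bar\alpha_j$. Write $Q_j$ for the core of $G_j$. Then $\tl(\alpha_{j-1})$ and $\hd(\alpha_j)$ agree on $Q_j$. Conditionally on the earlier arcs,
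\begin{equation}\label{eq:spread}
\Pr[\alpha_j=\alpha]\le\frac{8J^2}{d\,\eta^{2(s-|Q_j|)}},\qquad
\Pr[\hd(\alpha_j)_O=v]\le\frac{8J^2}{\eta^{2|O|}}\quad\text{for }O\subseteq[s]\setminus Q_j .
\end{equation}

To \emph{plant} two words $y,y'$ on $O\subseteq[s]$, take a uniform array in $[w]^{k\times r}$ and a uniform cell in each row $i\in O$. Write $y_i$ in these cells to get one array, and write $y_i'$ in them to get a second. (If $r=0$, the arrays are empty and $O$ will always be empty.) If $y$ and $y'$ agree outside $O$, then the monomials of the two arrays have product $x_yx_{y'}$. With respect to the uniform law, the first array has density
\begin{equation}\label{eq:density}
F_y(\omega)=\prod_{i\in O}\frac wr\,|\{c:\omega_{i,c}=y_i\}|.
\end{equation}
For a random element $X$ of a finite set $\Omega$, let $\chi(X)=|\Omega|\sum_\omega\Pr[X=\omega]^2$. This is a convex function of the law of $X$. For uniform $\omega$ and any words $y,y''$ we have $\E F_yF_{y''}=\prod_{i\in O}(1-\frac1r+\frac wr\mathbf 1_{y_i=y''_i})$. So if $y$ is random, its array $X$ satisfies
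\begin{equation}\label{eq:chi}
\chi(X)\le\sum_{O'\subseteq O}(w/r)^{|O'|}\max_v\Pr[y_{O'}=v].
\end{equation}

For $j=2,\dots,J$, plant $\tl(\alpha_{j-1})$ and $\hd(\alpha_j)$ on $[s]\setminus Q_j$ with fresh randomness, and call the arrays $U_j$ and $U_j'$. We call the chain together with its arrays a \emph{run}. By \eqref{eq:params}, \eqref{eq:spread} and \eqref{eq:chi}, conditionally on all earlier arcs and arrays,
\begin{equation}\label{eq:step}
\chi(U_j')\le1+2^k\cdot8J^2/J^4\le1+1/J.
\end{equation}

\subsection{Two runs with the same transcript: proof of Lemma~\ref{lem:one}}

The \emph{transcript} of a run is $Y=(U_2,\dots,U_J,\tl(\alpha_J))$. Sample $Y$, and then sample two runs independently given $Y$. We mark the second run with tildes.

\parhead{The chains differ.} Let $\mu$ be the largest number of equal entries in a row of a uniform array, with $\mu=1$ if $r=0$. Since $r\le w$, a Chernoff bound gives $\E\mu^k=O(J^k)$. Write $\vec\alpha=(\alpha_1,\dots,\alpha_J)$. In $\Pr[\vec\alpha,Y]$, the powers of $\eta^{-2}$ from \eqref{eq:spread} absorb the powers of $w/r$ from \eqref{eq:density}. So the probability that the two chains coincide is at most
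\[
\sum_Y\max_{\vec\alpha}\Pr[\vec\alpha,Y]\le w^k\Big(\frac{8J^2\,\E\mu^k}{d}\Big)^J\le w^k2^{-J}\le\frac12 .
\]

\parhead{The branching point.} View each chain as a list of $2J$ hyperedges. For a list $\pi$ of length less than $2J$, let $\Pr[\pi]$ be the probability that a chain begins with $\pi$. Let $\cE_\pi$ be the event that $\pi$ is the longest common prefix of the two chains. Since $\sum_\pi\Pr[\cE_\pi]\ge1/2$ and $\sum_\pi\Pr[\pi]=2J$, we can fix $\pi$ with
\[
\Pr[\cE_\pi]\ge\Pr[\pi]/4J>0.
\]
Let $B$ be the number of hyperedges that can follow $\pi$, and let $j$ be the index of the arc containing this next hyperedge. The prefix $\pi$ determines $G_j$.

If $|\pi|$ is even, let $O=[s]\setminus Q_j$. If $|\pi|$ is odd, let $O$ consist of the coordinates outside $Q_j$ that come from $I'$. On $\cE_\pi$, the words $\hd(\alpha_j)$ and $\hd(\tilde\alpha_j)$ agree outside $O$. Plant them on $O$ with fresh randomness to get arrays $X$ and $\tilde X$. Set
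\[
V=(X,U'_{j+1},\dots,U'_J),\qquad V'=(\tilde X,\tilde U'_{j+1},\dots,\tilde U'_J),
\]
and pad both with the same $j-1$ uniform arrays, so that $V,V'\in[w]^h$.

\parhead{Smoothness.} Let $\cP$ be the law of $V$ given that the first chain begins with $\pi$. It is also the law of $V'$ given that the second chain begins with $\pi$. By \eqref{eq:step} and convexity, $\chi(\cP)\le(1+1/J)^{J-1}\chi(X)$, where $X$ is conditioned on $\pi$. We claim that
\begin{equation}\label{eq:Bchi}
B\,\chi(\cP)\le3J^2d\,\eta^{k-1}.
\end{equation}
If $|\pi|$ is even, the next hyperedge lies in a fixed bundle, so $B\le\Delta$. Also $\chi(X)\le1+1/J$, as in \eqref{eq:step}. If $|\pi|$ is odd, the next hyperedge is uniform among $B$ members of a star. Then \eqref{eq:chi} gives
\[
B\,\chi(X)\le\sum_{O'\subseteq O}\eta^{2|O'|}\cdot2\eta^{(k-2z-2|O'|)_+}\le2^{k+1}\eta^{k-1},
\]
because $2|O|\le s\le k-1$. This proves \eqref{eq:Bchi} in both cases.

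Call $\omega$ \emph{heavy} if $\cP(\omega)>16J\chi(\cP)w^{-h}$. The heavy points have $\cP$-mass at most $1/16J$. So with probability at least $\Pr[\pi]/8J$, the event $\cE_\pi$ holds and neither $V$ nor $V'$ is heavy. Let $\cE$ be the event that, in addition, the first chain continues $\pi$ with $C$. For a suitable $C$ we have $\Pr[\cE]\ge\Pr[\pi]/8JB$. Given $\cE$, each of $V$ and $V'$ takes every value with probability at most $128J^2B\chi(\cP)w^{-h}$. By \eqref{eq:Bchi}, condition 3 holds with $\beta/2$. (For $r=0$ it is trivial.)

\parhead{The identity.} Condition on $\cE$. Let $E$ list the hyperedges of the first chain after $C$, followed by those of the second chain after $\pi$ in reverse order. The $i$-th hyperedge of either chain has color $i$. Hence $C$ does not occur in $E$, and nothing occurs more than twice. By \eqref{eq:arc}, the hyperedges of $\alpha_j,\dots,\alpha_J$ have product
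\[
x_{\hd(\alpha_j)}\,x_{\tl(\alpha_J)}\prod_{i>j}x_{U_i}x_{U_i'}.
\]
Multiply this by the same expression for the second run. The transcript cancels, and so does the last hyperedge of $\pi$ if $|\pi|$ is odd. What remains is $x_C\prod_{C'\in E}x_{C'}=x_Vx_{V'}$.

It remains to bound the partial products. If $r>0$, their degree is at most $k(4J+1)\le\ell$, by \eqref{eq:params}. If $r=0$, then $\tl(\alpha_{i-1})=\hd(\alpha_i)$ for all $i$, in both chains. Each partial product then telescopes to two words and at most two hyperedges, and so has degree at most $4k$. This completes the proof.\qed

\section{Refutation at a Single Scale}\label{sec:scale}

Let $\cH$ be a $k$-partite hypergraph on $[w]$ with $m$ hyperedges. Let $f_a=(1-x_a)/2$ indicate that $a$ is false. For $C\in\cH$ and $S\subseteq[k]$, put
\[
f_C^S=\prod_{i\in S}f_{C_i},\qquad\nu_C^S=f_C^S\prod_{i\notin S}(1-f_{C_i}).
\]
Let $R_S$ be the set of hyperedges whose set of \emph{unflipped} positions is $S$. It is a sample of $\cH$ at rate $q_S=(1-p)^{|S|}p^{k-|S|}$. Since $P(-1,\dots,-1)=0$, a constraint $C\in R_S$ is violated whenever $\nu_C^S=1$. So the pseudo-expected number of violated constraints is at least $\sum_S\viol_S$, where
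\[
\viol_S=\sum_{C\in R_S}\pE\nu_C^S\ge0.
\]
In this section $\eps=J^{-2}$ and $p\le J^{-5}$. In particular, $q_S\ge p^{k-|S|}/2$. The two hypotheses of Theorem~\ref{thm:main} take the form
\[
\textup{(a$'$)}\ \ m\ge w\Big(\lambda^{k-2}+\frac{\lambda^{k-3}}{p^\kappa}\Big)\polylog,\qquad
\textup{(b$'$)}\ \ m\ge w\Big(\frac{\lambda^{k-2}}p+\frac1{p^{k-1}}\Big)\polylog .
\]
We say that $\pE$ has \emph{scale} $\theta\in(0,1]$ if it is $\theta$-sparse and every hyperedge contains a vertex $a$ with $\pE f_a>\theta/2$.

\begin{proposition}\label{prop:scale}
Each of the following holds with probability at least $1-n^{-3w}$.
\begin{enumerate}
\item Assume \textup{(b$'$)}, or assume \textup{(a$'$)} with $k$ odd. Then $|R_S|\le2q_Sm$ for all $S\ne\emptyset$, and for no $\theta$ does a pseudo-expectation of scale $\theta$ satisfy
\begin{equation}\label{eq:few}
\viol_S\le\eps\theta q_Sm\ \text{ for all }S\ne\emptyset,\qquad\viol_{[k]}\le\eps\theta p^{k-1}m.
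\end{equation}
\item Assume \textup{(a$'$)} with $k$ even. Then every pseudo-expectation has $\sum_S\viol_S>\eps p^km$.
\end{enumerate}
\end{proposition}

The proof applies Lemma~\ref{lem:sample} and Chernoff bounds $O(1)$ times, to families that do not depend on $\pE$. Every sample has expected size at least $w\,\polylog$. This gives the stated probability and the bounds on $|R_S|$.

\subsection{The dominant pattern: proof under (b$'$)}
For nonempty $S$ we have, pointwise,
\[
\nu_C^S\ge f_C^S-\sum_{i\notin S}f_C^{S\cup\{i\}}.
\]
The right side is $O(1)$ times a test of degree $\min(|S|+1,k)$. For $|S|=j<k$, Lemmas~\ref{lem:sample} and~\ref{lem:lowdeg} apply to it on $R_S$ provided that $m\ge w\lambda^{j-1}p^{j-k}\polylog$. This bound is geometric in $j$, and (b$'$) covers the two ends $j=1$ and $j=k-1$. It also covers $S=[k]$. Writing $a_S=\frac1m\sum_C\pE f_C^S$, we get
\[
\frac{\viol_S}{q_Sm}\ge a_S-\sum_{i\notin S}a_{S\cup\{i\}}-O(\eps\theta).
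\]
Choose a nonempty $S$ maximizing $(2k)^{|S|}a_S$. The sum is then at most $a_S/2$. Since $\pE$ has scale $\theta$, some singleton has $a_{\{i\}}\ge\theta/2k$, and so $a_S=\Omega(\theta)$. This contradicts \eqref{eq:few}.\qed

\subsection{Decoding the noise: proof under (a$'$)}
If $k$ is odd, let $\cS$ be the family of nonempty subsets of $[k]$, and suppose that $\pE$ has scale $\theta$ and satisfies \eqref{eq:few}. If $k$ is even, let $\cS$ be the family of all subsets, put $\theta=1$, and suppose that $\sum_S\viol_S\le\eps p^km$. In both cases \eqref{eq:few} holds for all $S\in\cS$, these sets have $q_S\ge p^\kappa/2$, and
\begin{equation}\label{eq:mass}
\sum_{S\in\cS}\pE\nu_C^S\ge\theta/2\qquad\text{for every }C.
\end{equation}
Call $S$ \emph{even} or \emph{odd} according to the parity of the number $k-|S|$ of flips. All even sets lie in $\cS$. For odd $k$ we have $\sum_{S\text{ even}}\nu_C^S=u_C$. For even $k$ we obtain the same identity by negating the variables of the first part, so that $f_a=(1+x_a)/2$ there. This is harmless because $\theta=1$.

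The polynomials
\[
\tau_C^S=\nu_C^S-(-1)^{k-|S|}\nu_C^{[k]}\quad(S\in\cS),\qquad
\tau_C=\sum_{S\text{ even}}\tau_C^S=u_C-2^{k-1}\nu_C^{[k]}
\]
have degree at most $k-1$. Each is $O(1)$ times a test, plus a constant if $k$ is even. By (a$'$), any subset of $\cH$ of size at least $m/80J$ meets each $R_S$ with $S\in\cS$ in a sample of expected size at least $w\lambda^{k-3}\polylog$. So Lemma~\ref{lem:sample} applies to tests of degree $k-1$ on all such samples. We may also assume that at most $2kpm=O(\eps m)$ hyperedges lie outside $R_{[k]}$.

\parhead{Step 1: most parities hold.}
We have $\sum_C\pE\nu_C^{[k]}\le\viol_{[k]}+2kpm\theta=O(\eps\theta m)$. For even $S$ we have $\tau_C^S\le\nu_C^S$, so sampling on $R_S$ gives
\[
\frac1m\sum_C\pE\tau_C^S\le\frac{\viol_S}{q_Sm}+O(\eps\theta)=O(\eps\theta).
\]
Adding these bounds gives
\begin{equation}\label{eq:xor}
\sum_{C\in\cH}\pE u_C=O(\eps\theta m).
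\end{equation}

\parhead{Step 2: the decoders.}
Take $\cH^*$ and its decoders from Lemma~\ref{lem:decode}. They depend only on $\cH$. Put $N=|\cH^*|\ge m/80J$, and for $C\in\cH^*$ define
\[
g_C=\E\,\frac{1-x_Vx_{V'}}2,\qquad e_C=\sum_{C'}K(C,C')u_{C'}.
\]
Multiplying a monomial $x_A$ by $x_{C'}$ changes $u_A$ by at most $u_{C'}$, pointwise. Along a decoder's list, each such inequality involves at most $D/4+k\le D/2$ variables, and so it holds under $\pE$. Hence
\begin{equation}\label{eq:triangle}
|\pE u_C-\pE g_C|\le\pE e_C.
\end{equation}
For a family $\phi=(\phi_C)$, write
\[
\langle\phi\rangle=\frac1N\sum_{C\in\cH^*}\pE\phi_C,\qquad
\langle\phi\rangle_S=\frac1{q_SN}\sum_{C\in\cH^*\cap R_S}\pE\phi_C .
\]
By \eqref{eq:xor}, \eqref{eq:triangle} and $\sum_CK(C,C')\le5$, the averages $\langle u\rangle$, $\langle e\rangle$ and $\langle g\rangle$ are all $O(J\eps\theta)$.

\parhead{Step 3: the parities also hold on the flipped hyperedges.}
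Fix an odd $S\in\cS$. It is nonempty, so $q_S\ge p^{k-1}/2$. The tests $g_C$ have degree at most $\min(k(4J+1),D/4)$. By Lemma~\ref{lem:twoquery} they have complexity $w\lambda^{k-3}\polylog$ at accuracy $1/\polylog$. Thus Lemma~\ref{lem:sample} gives $\langle g\rangle_S=O(J\eps\theta)$.

The polynomial $e_C$ has degree $k$, so we replace it by
\[
\bar e_C=\sum_{C'\in R_{[k]}}K(C,C')\,\tau_{C'}+\sum_{C'\notin R_{[k]}}K(C,C')\sum_{a\in C'}u_a .
\]
This is $O(J)$ times a test of degree $k-1$. It has no extra constant for either parity of $k$, since $u_{C'}$ and $\nu_{C'}^{[k]}$ vanish at $(1,\dots,1)$. It depends only on the noise outside $\cH^*$. After conditioning on that noise, Lemma~\ref{lem:sample} gives $\langle\bar e\rangle_S\le\langle\bar e\rangle+O(J\eps\theta)$. Using $\tau_{C'}\le u_{C'}$ and $\pE u_a\le\theta$, we get
\[
\langle\bar e\rangle\le\langle e\rangle+5k\theta\cdot2kpm/N=O(J\eps\theta).
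\]
Using $u_{C'}=\tau_{C'}+2^{k-1}\nu_{C'}^{[k]}$ and $u_{C'}\le\sum_{a\in C'}u_a$, we get
\[
\langle e\rangle_S\le\langle\bar e\rangle_S+5\cdot2^{k-1}\,\viol_{[k]}/(q_SN)=O(J\eps\theta).
\]
By \eqref{eq:triangle}, $\langle u\rangle_S\le\langle g\rangle_S+\langle e\rangle_S=O(J\eps\theta)$.

\parhead{Step 4: the contradiction.}
For odd $S\in\cS$ we have $\nu_C^S\le\tau_C^S\le\nu_C^S+u_C$. Sampling once more,
\[
\langle\nu^S\rangle\le\langle\tau^S\rangle\le\langle\tau^S\rangle_S+O(\eps\theta)\le\frac{\viol_S}{q_SN}+\langle u\rangle_S+O(\eps\theta)=O(J\eps\theta).
\]
The even sets together contribute $\langle u\rangle$. So $\sum_{S\in\cS}\langle\nu^S\rangle=O(\theta/J)$, which contradicts \eqref{eq:mass}.\qed

\section{Strong CSP Refutation: From One Scale to All}\label{sec:final}

\subsection{Proof of Theorem~\ref{thm:special}(ii)}
Take $\delta$ and $Q$ from Fact~\ref{fact:aow}. Let $\xi\in\on^k$ be a $t$-wise uniform vector with at most $\rho$ negative entries, and put $Q_C^\xi=Q(\xi_1x_{C_1},\dots,\xi_kx_{C_k})$. For each value of $\xi$, the constraints with flip pattern $\xi$ form a sample at a rate $q_\xi=\Omega(p^\rho)$. Let $v_\xi$ be their pseudo-expected number of violations. By Lemmas~\ref{lem:sample} and~\ref{lem:lowdeg} with $\theta=1$ and a small constant $\eps$, with high probability every $\pE$ has
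\[
\frac{v_\xi}{q_\xi m}\ge\frac\delta2-\frac1m\sum_C\pE Q_C^\xi .
\]
Now $\E_\xi Q_C^\xi$ is the zero polynomial. So some $\xi$ has $v_\xi\ge\delta q_\xi m/2=\Omega(p^\rho m)$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
If $p>J^{-5}$, apply Theorem~\ref{thm:special}(ii) with $t=\rho=k$. So let $p\le J^{-5}$ and $\eps=J^{-2}$. Case (a) with $k$ even is part 2 of Proposition~\ref{prop:scale}.

In the other cases, let $\Delta_0\ge p^{-(k-1)}$ be the factor in parentheses in (a$'$) or (b$'$). Let $\Lambda$ be a sufficiently large power of $\log n$. It suffices to treat $n\Delta_0\Lambda\le m\le2n\Delta_0\Lambda$. Indeed, a larger instance splits into such pieces, and by Markov's inequality at least half of them are refuted with high probability. In particular, $m\le n^{O(1)}$. Repeatedly delete vertices of degree less than $d_0=\Delta_0\Lambda/4k$, together with their hyperedges. At least $m/2$ hyperedges remain, and we work with these.

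\parhead{The good event.}
For vertex sets $W\supseteq W_1\supseteq W_2$ with $W\neq\emptyset$, take the hyperedges that meet $W_1$ and avoid $W_2$. Replace each of their vertices outside $W$ by a dummy vertex, using one dummy for each part. This gives a hypergraph $\cH(W,W_1,W_2)$ on $|W|+k$ vertices. If it has at least $\eps d_0|W|/8k^2$ hyperedges, then part 1 of Proposition~\ref{prop:scale} applies to it. There are at most $(6kn)^j$ triples with $|W|=j$, so with high probability the conclusion holds for all such triples at once.

We have $p^km\ge\Lambda$ and $p^{k-1}d_0\ge\Lambda/4k$. By Chernoff bounds, with high probability $|R_\emptyset|\ge p^km/4$, and the number of hyperedges of $R_\emptyset$ at each vertex $a$ is at most
\begin{equation}\label{eq:deg}
2p^k\deg(a)+O(\log n)\le p^{k-1}\deg(a)/J^4.
\end{equation}
Assume all of these events. Fix any $\pE$, and put $\mu_a=\pE f_a$ and $\Phi=\sum_a\deg(a)\mu_a$.

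\parhead{False literals cause violations.}
We claim that
\begin{equation}\label{eq:claim}
\sum_{S\ne\emptyset}\viol_S\ge p^{k-1}\Phi/J^4 .
\end{equation}
We may assume that $\Phi>0$. For $\theta=1,\frac12,\frac14,\dots$, let $\cH_\theta$ consist of the hyperedges $C$ with $\theta/2<\max_{a\in C}\mu_a\le\theta$. Choose $\theta$ maximizing $\theta|\cH_\theta|$. The classes with $\theta'>m\theta$ are empty, and those with $\theta'<\theta/m$ contribute at most $\theta$ to $\sum_{\theta'}\theta'|\cH_{\theta'}|$. Therefore
\[
\Phi\le k\sum_{\theta'}\theta'|\cH_{\theta'}|=O(J\theta|\cH_\theta|).
\]
Let $W$, $W_1$ and $W_2$ be the sets of vertices with $\mu_a$ greater than $\eps\theta/4k$, $\theta/2$ and $\theta$ respectively. The hyperedges of $\cH(W,W_1,W_2)$ come from $\cH_\theta$. There are enough of them, because the choice of $\theta$ gives
\[
d_0|W|\le k\sum_{\theta'>\eps\theta/4k}|\cH_{\theta'}|\le k|\cH_\theta|\sum_{\theta'>\eps\theta/4k}\frac{\theta}{\theta'}\le\frac{8k^2}{\eps}|\cH_\theta| .
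\]
Restrict $\pE$ to $W\setminus W_2$, and set the dummies and the vertices of $W_2$ to $1$. The result has scale $\theta$ on $\cH(W,W_1,W_2)$, so it fails one of the inequalities \eqref{eq:few} there.

For $C\in\cH_\theta$, this modification changes each $\pE\nu_C^S$ by at most $\eps\theta/4$, and it does not increase $\pE\nu_C^{[k]}$. Also $|R_S\cap\cH_\theta|\le2q_S|\cH_\theta|$ for $S\neq\emptyset$. So the original $\pE$ has either $\viol_S\ge\eps\theta q_S|\cH_\theta|/2$ for some $S\ne\emptyset$, or $\viol_{[k]}\ge\eps\theta p^{k-1}|\cH_\theta|$. In both cases the left side of \eqref{eq:claim} is $\Omega(\eps p^{k-1}\Phi/J)$, which proves the claim.

\parhead{The fully flipped constraints.}
Pointwise, $\nu_C^\emptyset\ge1-\sum_{a\in C}f_a$. With \eqref{eq:deg}, this gives $\viol_\emptyset\ge|R_\emptyset|-p^{k-1}\Phi/J^4$. Adding \eqref{eq:claim}, every pseudo-expectation satisfies
\[
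\sum_S\viol_S\ge|R_\emptyset|\ge p^km/4 .
\]
This completes the proof.\qed

\appendix
\section{Lower Bounds for Smoothed $k$-SAT}\label{app:lower}

If all literals of $\psi$ are positive, then the all-true assignment violates $p^km$ clauses of $\psi_p$ in expectation. So the bound $1-\Omega(p^k)$ cannot be improved, and $\Omega(p^{-k})$ clauses are needed for unsatisfiability.

The smoothing of a uniformly random formula is uniformly random. By \cite{KMOW17}, SoS needs degree $\tilde\Omega(n/\Delta^{2/(k-2)})$ to refute a random $k$-CNF formula with $\Delta n$ clauses. So degree $O(\ell)$ requires $m=\tilde\Omega(M_k)$, for every $p$.

The last obstruction is satisfiability. The order $p^{1-k}$ is known for the threshold density of biased random $k$-SAT \cite{LM19}. We include a short proof of the direction we need, in which $p$ may depend on $n$.

\begin{proposition}
There is $c>0$ such that for $1/n\le p\le1/2$ and $m\le cn/p^{k-1}$, some $k$-CNF formula with $m$ clauses has a $p$-smoothing that is satisfiable with probability at least $0.9$.
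\end{proposition}

\begin{proof}
Let each clause consist of $k-2$ fixed variables and a uniformly random pair of other variables, all positive. After smoothing, set the fixed variables to true. This leaves a $2$-CNF formula. A given original clause becomes a given $2$-clause with $j$ negations with probability at most $3p^{k-2+j}/n^2$. Put $a=3mp^{k-2}/n^2\le3c/(pn)\le3c$.

By \cite{CR92}, an unsatisfiable $2$-CNF formula contains clauses
\[
(y_0\vee y_1),\ (\bar y_1\vee y_2),\ \dots,\ (\bar y_s\vee y_{s+1}),
\]
where $y_1,\dots,y_s$ are literals on distinct variables and $y_0,y_{s+1}$ are literals on those same variables. These clauses are distinct, except that the first equals the last when $y_0=\bar y_s$ and $y_{s+1}=y_1$. Each of the $s$ variables occurs negated at least once. So the expected number of such configurations is at most
\[
\sum_{s\ge1}(2n)^sp^s\big(4s^2a^{s+1}+a^s\big)\le\sum_{s\ge1}(6c)^s(12cs^2+1),
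\]
which is at most $0.1$ for small $c$. Averaging over the random pairs gives a fixed formula.
\end{proof}

\end{document}
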